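\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{problem}{Problem}

\title{A Lefschetz theorem for zero loci of homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

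\begin{document}

\begin{abstract}
We prove a Lefschetz theorem in homotopy for the zero locus of an arbitrary section of a globally generated, completely reducible homogeneous bundle on a rational homogeneous variety. The bundle need not be ample. On products of Grassmannians the range is given by a closed formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the known Fano, Calabi--Yau and hyperk\"ahler manifolds are zero loci of sections of homogeneous vector bundles. Mukai's models \cite{Mu}, K\"uchle's fourfolds \cite{Ku}, the Debarre--Voisin fourfolds \cite{DV} and the varieties listed in \cite{Be,IIM} arise in this way. Their Hodge numbers can often be computed from Bott's theorem, one family at a time. These computations say little about the fundamental group or about torsion, and they do not apply to singular zero loci.

For complete intersections such questions are answered by the Lefschetz hyperplane theorem. Let us recall what is known for a bundle $E$ of rank $r$ on a complex projective manifold $X$ of dimension $n$, and the zero locus $Z$ of a section. If $E$ is ample, then $H_i(X,Z;\Z)=0$ for $i\le n-r$, by Sommese \cite{So}. If $E$ is globally generated and $\kappa$-ample, then $\pi_i(X,Z)=0$ for $i\le n-r-\kappa$, by Okonek \cite{Ok}. See also \cite[\S 7.1]{La}.

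The homogeneous bundles that occur in practice are rarely ample, and the second bound is often empty. For the Debarre--Voisin fourfold it equals $-8$. Some loss is unavoidable, since that fourfold has $b_2=23$. In the special case of linear spaces on complete intersections, Debarre and Manivel \cite{DM} found a much better range for rational cohomology. This leads to the following.

\begin{problem}
Find a Lefschetz theorem for the homotopy groups of zero loci of homogeneous bundles which is effective when the bundle is far from ample.
\end{problem}

We solve this problem for all globally generated, completely reducible bundles. The range is governed by the following number. If $E$ is generated by $V=H^0(X,E)$, each dual fibre $E_x^\vee$ is a subspace of $V^\vee$.

\begin{definition}\label{def:lambda}
For $m\ge1$ let $D_m\subset X\times X$ be the set of pairs $(x,y)$ with $\dim(E_x^\vee\cap E_y^\vee)=m$. The \emph{Lefschetz range} of $E$ is
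\[
\lambda(E)=\min\{\codim D_m-m \ :\ m\ge1,\ D_m\neq\emptyset\}.
\]
\end{definition}

\subsection{Statements and plan}
Our main result is the following.

\begin{thm}\label{main}
Let $X=G/P$ be a rational homogeneous variety, and let $E$ be a globally generated, completely reducible homogeneous bundle on $X$. Let $Z$ be the zero locus of any section of $E$. Then
\[
\pi_i(X,Z)=0\qquad\text{for } i\le\lambda(E).
\]
In particular $Z$ is simply connected if $\lambda(E)\ge2$.
\end{thm}

The locus $Z$ may be singular, reducible, or of more than the expected dimension. The range is never smaller than Okonek's.

On a Grassmannian, $\lambda(E)$ is the least expected dimension of the zero loci defined by the same Schur functors on a sequence of smaller Grassmannians.

\begin{thm}\label{grass}
Let $E=\bigoplus_i\Sigma^{\alpha_i}\mR^\vee\otimes\Sigma^{\beta_i}\mQ$ on $\Gr(k,k+l)$, where the $\alpha_i$ and $\beta_i$ are partitions. For $0\le j\le\min(k,l)$ put
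\[
r_j=\sum_i\dim\Sigma^{\alpha_i}\C^{k-j}\cdot\dim\Sigma^{\beta_i}\C^{l-j}.
\]
Then
\[
\lambda(E)=\min\{(k-j)(l-j)-r_j\ :\ r_j>0\}.
\]
\end{thm}

Examples are collected in Table~\ref{table}. Several of them show that the bound in Theorem~\ref{main} cannot be raised in general.

The homological half of Theorem~\ref{main} follows from known ideas. It is Sommese's argument, which replaces $Z$ by a divisor in a projective bundle, combined with the estimate for maps with large fibres used in \cite{GM,dCM}. That argument does not see the fundamental group. Our contribution is to show that $\pi_1(Z)$ is solvable for a general section, and hence trivial as soon as $H_1(Z,\Z)=0$.

We do not settle the related question of whether Sommese's theorem holds in homotopy for every ample bundle. The usual Morse theory does not apply there, because an ample bundle need not have a semipositive metric \cite{DX}. We prove only a partial result beyond the globally generated case.

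\textbf{Section 2} contains the topological arguments, which hold for a wider class of bundles. In \textbf{Section 3} we prove Theorems~\ref{main} and~\ref{grass} and go through the examples. The partial result just mentioned is in the \textbf{Appendix}.

\section{The topology of a zero locus}

\textbf{Notation.} We work over $\C$, with the classical topology. Projective spaces parametrise lines. On $\Gr(k,k+l)$ we write $\mR$ for the tautological subbundle, of rank $k$, and $\mQ$ for the quotient bundle, of rank $l$.

In this section $X$ is a simply connected projective manifold of dimension $n$. The bundle $E$ has rank $r\ge1$ and is generated by $V=H^0(X,E)$. We put $d=n-r$ and $\lambda=\lambda(E)$, and we write $Z_s$ for the zero locus of $s\in V$.

Let $P_E=\PP(E^\vee)$, and let $\varphi\colon P_E\to\PP(V^\vee)$ be the natural map. The fibre product of $\varphi$ with itself is a $\PP^{m-1}$-bundle over each $D_m$. Therefore
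\begin{equation}\label{fibreproduct}
\dim\bigl(P_E\times_{\PP(V^\vee)}P_E\bigr)=2n-1-\lambda .
\end{equation}
If $\kappa$ is the largest dimension of a fibre of $\varphi$, this gives $d-\kappa\le\lambda\le d$.

The goal of the section is the following statement.

\begin{thm}\label{general}
Suppose that the scheme-theoretic fibres of $\varphi$ are smooth. Then $\pi_i(X,Z_s)=0$ for all $s\in V$ and all $i\le\lambda$.
\end{thm}

\subsection{Homology and the Cayley trick}
The first step needs no hypothesis on $\varphi$.

\begin{proposition}\label{homology}
For every $s\in V$ we have $H_i(X,Z_s;\Z)=0$ for $i\le\lambda$.
\end{proposition}

\begin{proof}
We may assume $s\ne0$. Let $A\subset\PP(V^\vee)$ be the affine space on which $s$ does not vanish, and let $M=\varphi^{-1}(A)$. The projection $M\to X\smallsetminus Z_s$ is a bundle of affine spaces, so it is a homotopy equivalence. By Lefschetz duality,
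\[
H_i(X,Z_s;\Z)\cong H^{2n-i}(X\smallsetminus Z_s,\Z)\cong H^{2n-i}(M,\Z).
\]

Put $e=2n-1-\lambda$. By \eqref{fibreproduct}, the closed set over which the fibres of $\varphi$ have dimension at least $c$ has dimension at most $e-2c$. Since $\varphi$ is proper, the constructible sheaf $R^q\varphi_*\Z$ is therefore supported in dimension at most $e-q$.

A constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite[Theorem 3.1.13]{La}. Hence $H^p(A,R^q\varphi_*\Z)=0$ for $p+q>e$. The Leray spectral sequence gives $H^j(M,\Z)=0$ for $j\ge 2n-\lambda$.
\end{proof}

\subsection{The universal zero locus}
Consider
\[
\cZ=\{(x,s)\in X\times V: s(x)=0\},\qquad p\colon\cZ\to V .
\]
The variety $\cZ$ is a vector bundle over $X$. It is thus smooth and simply connected, of dimension $\dim V+d$. The map $p$ is proper, with fibres $Z_s$. Its critical locus is
\[
C=\{(x,s)\in\cZ:\ ds_x\colon T_xX\to E_x\text{ is not surjective}\}.
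\]

\begin{lemma}\label{critical}
If the fibres of $\varphi$ are smooth, then $C$ has codimension at least $\lambda+1$ in $\cZ$.
\end{lemma}

\begin{proof}
The set $C$ is the image of
\[
\widetilde C=\{(x,[\xi],s)\in P_E\times V:\ s(x)=0,\ \xi\circ ds_x=0\}.
\]
Regard $s$ as a function on the total space of $E^\vee$. The two conditions say that its differential vanishes at $(x,\xi)$. Equivalently, $s$ annihilates the image of the differential of $E^\vee\to V^\vee$ at that point.

Let $T_c\subset P_E$ be the locus where $\ker d\varphi$ has dimension $c$. Over a point of $T_c$, the fibre of $\widetilde C$ is a subspace of $V$ of codimension $n+r-c$.

By smoothness, the fibre of $\varphi$ through a point of $T_c$ has dimension $c$ at that point. So \eqref{fibreproduct} gives $\dim T_c+c\le 2n-1-\lambda$. It follows that
\[
\dim C\le\max_c\,(\dim T_c+\dim V-n-r+c)\le\dim V+d-1-\lambda .\qedhere
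\]
\end{proof}

\subsection{The fundamental group}
In this subsection we assume
\begin{equation}\label{hyp}
\lambda\ge2\qquad\text{and}\qquad\codim_{\cZ}C\ge3 .
\end{equation}
Then $d\ge2$. By Proposition~\ref{homology}, every $Z_s$ is nonempty and connected, and $H_1(Z_s,\Z)=0$.

Let $U=V\smallsetminus p(C)$, a dense open set, and let $\cZ_U=p^{-1}(U)$. The map $\cZ_U\to U$ is a topological fibre bundle. For $t\in U$ we have an exact sequence
\begin{equation}\label{les}
\pi_2(U)\to\pi_1(Z_t)\to\pi_1(\cZ_U)\to\pi_1(U)\to1 .
\end{equation}
Let $N$ be the image of $\pi_1(Z_t)$. It is a normal subgroup of $\pi_1(\cZ_U)$.

We will use the following standard facts about the complement of a proper closed analytic subset in a connected complex manifold. The fundamental group of the complement surjects onto that of the manifold. The kernel is generated by the meridians of the components of codimension one. Any two meridians of the same component are conjugate.

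\begin{lemma}\label{meridian}
Let $D$ be a component of $\cZ\smallsetminus\cZ_U$ of codimension one. Then every meridian of $D$ commutes with $N$.
\end{lemma}

\begin{proof}
The centraliser of $N$ is normal, so it is enough to treat one meridian.

A general point of $D$ lies outside $C$, and there the fibre of $p$ has dimension $d$. Hence $p(D)$ is a hypersurface, and it is a component of $V\smallsetminus U$. Let $\Lambda\subset V$ be a general affine line. It meets $V\smallsetminus U$ transversally, and it contains a general point $s_0$ of $p(D)$. By Bertini's theorem $p^{-1}(\Lambda)$ is smooth, of dimension $d+1$. Since $\dim C\le\dim V+d-3$, we have
\[
\dim\bigl(C\cap p^{-1}(s_0)\bigr)\le d-2,\qquad\text{whereas}\qquad\dim\bigl(D\cap p^{-1}(s_0)\bigr)=d .
\]

Let $X'\subset X$ be the intersection of $d-2$ general very ample divisors. Put
\[
\cY=p^{-1}(\Lambda)\cap(X'\times\Lambda),\qquad f\colon\cY\to\Lambda,\qquad Y_t=f^{-1}(t).
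\]
By Bertini's theorem again, $\cY$ is a smooth threefold and $f$ has only finitely many critical points on $Y_{s_0}$. The set $D\cap Y_{s_0}$ is a surface, so it contains a point $z\notin C$ at which $f$ is smooth.

Choose a small closed disc $\Delta\subset\Lambda$ centred at $s_0$ such that $\Delta\smallsetminus\{s_0\}\subset U$, the map $f$ is smooth over $\Delta\smallsetminus\{s_0\}$, and $f$ has a section $\sigma$ over $\Delta$ with $\sigma(s_0)=z$. The disc $\sigma(\Delta)$ is transversal to $D$. Hence $\gamma=\sigma(\partial\Delta)$ is a meridian of $D$.

Fix a general $t\in\partial\Delta$, and use $\sigma(t)$ as base point. The Milnor fibre of an isolated critical point of a function on a threefold is a bouquet of $2$-spheres \cite{Mi}. Up to homotopy, $f^{-1}(\Delta)$ is therefore obtained from $Y_t$ by attaching $3$-cells. In particular
\[
\iota\colon\pi_1(Y_t)\to\pi_1(f^{-1}(\Delta))
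\]
is injective.

Conjugation by $\gamma$ in $\pi_1(f^{-1}(\partial\Delta))$ induces an automorphism $h$ of the normal subgroup $\pi_1(Y_t)$. The loop $\gamma$ bounds a disc in $f^{-1}(\Delta)$, so $\iota\circ h=\iota$. Thus $h$ is the identity.

Finally, $\pi_1(Y_t)\to\pi_1(Z_t)$ is surjective by the Lefschetz hyperplane theorem. So $\gamma$ commutes with $N$.
\end{proof}

\begin{proposition}\label{generic}
For $t\in U$ the variety $Z_t$ is simply connected.
\end{proposition}

\begin{proof}
Since $\cZ$ is simply connected, the meridians generate $\pi_1(\cZ_U)$. By Lemma~\ref{meridian} the subgroup $N$ is central, hence abelian. The kernel of $\pi_1(Z_t)\to N$ is abelian by \eqref{les}. So $\pi_1(Z_t)$ is solvable. Its abelianisation $H_1(Z_t,\Z)$ is zero, so it is trivial.
\end{proof}

We pass to special sections by the method of \cite[Lemma 1.5]{No}.

\begin{proposition}\label{special}
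For every $s\in V$ the set $Z_s$ is simply connected.
\end{proposition}

\begin{proof}
The set $Z_s$ is a neighbourhood retract in $\cZ$, and $p$ is proper. So $Z_s$ is a retract of $p^{-1}(\Omega)$ for a small ball $\Omega$ around $s$. It is enough to show that the connected manifold $p^{-1}(\Omega)$ is simply connected.

Its fundamental group is a quotient of $\pi_1(p^{-1}(\Omega\cap U))$. By Proposition~\ref{generic}, the map $p$ identifies the latter group with $\pi_1(\Omega\cap U)$. This group is normally generated by the boundaries of small discs transversal to the hypersurface components of $\Omega\smallsetminus U$ at general points.

The fibre over such a general point is not contained in $C$, since otherwise $C$ would have codimension at most one. Hence each of these discs lifts to $p^{-1}(\Omega)$. The normal generators therefore become trivial in $\pi_1(p^{-1}(\Omega))$.
\end{proof}

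\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{homology}, $Z_s$ is nonempty if $\lambda\ge0$ and connected if $\lambda\ge1$. As $X$ is simply connected, this settles the case $\lambda\le1$.

If $\lambda\ge2$, then \eqref{hyp} holds by Lemma~\ref{critical}. So $Z_s$ is simply connected by Proposition~\ref{special}. We conclude by Proposition~\ref{homology} and the relative Hurewicz theorem.
\end{proof}

\section{Homogeneous bundles and examples}

\subsection{Smoothness of the fibres}
Let $X=G/P$ and $E=\bigoplus E_i$, with each $E_i$ irreducible, homogeneous and globally generated. The variety $X$ is simply connected. Theorem~\ref{main} therefore follows from Theorem~\ref{general} and the next lemma.

\begin{lemma}\label{smooth}
The scheme-theoretic fibres of $\varphi$ are smooth.
\end{lemma}

\begin{proof}
By homogeneity it suffices to work at a point $(x,[\xi])$, where $x$ is fixed by $P$. Let $\fu$ be the nilradical of the opposite parabolic subalgebra. Choose $z$ in the centre of the Levi subalgebra such that $\operatorname{ad}z$ has negative integer eigenvalues on $\fu$.

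Write $V=\bigoplus V_i$ with $V_i=H^0(X,E_i)$. By Schur's lemma $z$ acts on $E_{i,x}^\vee\subset V_i^\vee$ by a scalar $c_i$. The subspace $\fu\cdot E_{i,x}^\vee$ lies in the sum of the eigenspaces of $z$ on $V_i^\vee$ with eigenvalue different from $c_i$. Hence
\begin{equation}\label{disjoint}
(\fu\cdot E_x^\vee)\cap E_x^\vee=0 .
\end{equation}

The map $u\mapsto\exp(u)x$ identifies $\fu$ with an open neighbourhood of $x$. Over this neighbourhood, the map $E^\vee\to V^\vee$ is
\[
\fu\times E_x^\vee\to V^\vee,\qquad (u,\eta)\mapsto\exp(u)\eta .
\]
Its fibre over $\xi$ is isomorphic to an open part of $\varphi^{-1}([\xi])$. Its differential at $(0,\xi)$ is $(u,\eta)\mapsto u\xi+\eta$. By \eqref{disjoint}, the Zariski tangent space to the fibre is $K\times\{0\}$, where
\[
K=\{u\in\fu: u\xi=0\}.
\]
For $u\in K$ we have $\exp(u)\xi=\xi$, so the fibre contains $K\times\{\xi\}$. Its dimension at $(0,\xi)$ thus equals that of its tangent space.
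\end{proof}

\begin{corollary}\label{picard}
In the setting of Theorem~\ref{main}, suppose that $\lambda(E)\ge3$ and that $Z$ is smooth. Then $\Pic(X)\to\Pic(Z)$ is an isomorphism and $\Br(Z)=0$. If moreover $X$ has Picard number one and $K_Z$ is trivial, then $Z$ is a simply connected Calabi--Yau manifold with $h^{i,0}(Z)=0$ for $0<i<\dim Z$.
\end{corollary}

\begin{proof}
The variety $Z$ is simply connected, and $H_2(Z,\Z)\cong H_2(X,\Z)$ is free. So $H^2(Z,\Z)\cong H^2(X,\Z)$ consists of divisor classes, and $H^3(Z,\Z)$ has no torsion. This proves the first assertion.

In the second case $b_2(Z)=1$. The Beauville--Bogomolov decomposition of $Z$ then has a single factor, and this factor is not hyperk\"ahler.
\end{proof}

\subsection{The range on a Grassmannian}
Every globally generated irreducible homogeneous bundle on $\Gr(k,k+l)$ has the form $\Sigma^\alpha\mR^\vee\otimes\Sigma^\beta\mQ$, for partitions $\alpha$ and $\beta$ with at most $k$ and $l$ parts. So Theorem~\ref{grass} covers all the bundles of Theorem~\ref{main} on this variety.

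\begin{proof}[Proof of Theorem~\ref{grass}]
The pairs $(x,y)$ of $k$-dimensional subspaces meeting in dimension $k-j$ form an orbit of codimension $(k-j)(l-j)$. We must show that $\dim(E_x^\vee\cap E_y^\vee)=r_j$ on this orbit. Both sides are additive in $E$, so we may assume $E=\Sigma^\alpha\mR^\vee\otimes\Sigma^\beta\mQ$.

Choose a decomposition
\[
\C^{k+l}=A\oplus B\oplus B'\oplus F,\qquad x=A\oplus B,\qquad y=A\oplus B',
\]
with $\dim A=k-j$ and $\dim F=l-j$. Let $z,z'\in\mathfrak{gl}_{k+l}$ be the corresponding projectors onto $x$ and $y$. We have
\[
E_x^\vee=\Sigma^\alpha(A\oplus B)\otimes\Sigma^\beta(B'^\vee\oplus F^\vee),
\]
and $z$ acts on this space by the scalar $|\alpha|$.

By the Borel--Weil theorem $V^\vee$ is irreducible. It is thus generated from $E_x^\vee$ by the nilradical opposite to the stabiliser of $x$, which lowers the eigenvalues of $z$. So $E_x^\vee$ is the whole $|\alpha|$-eigenspace of $z$ in $V^\vee$. In the same way $E_y^\vee$ is the $|\alpha|$-eigenspace of $z'$.

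Therefore $E_x^\vee\cap E_y^\vee$ is the kernel of $z-z'$ on $E_x^\vee$. The element $z-z'$ has weight $1$ on $B$ and $B'^\vee$, and weight $0$ on $A$ and $F^\vee$. Its kernel is $\Sigma^\alpha A\otimes\Sigma^\beta F^\vee$, which has dimension $r_j$.
\end{proof}

The same proof applies to a product $\prod_\nu\Gr(k_\nu,k_\nu+l_\nu)$. The orbits are indexed by tuples $j=(j_\nu)$, and
\[
\lambda(E)=\min\Bigl\{\sum_\nu(k_\nu-j_\nu)(l_\nu-j_\nu)-r_j\ :\ r_j>0\Bigr\}.
\]
Here $r_j$ is computed by evaluating the Schur functors on spaces of dimensions $k_\nu-j_\nu$ and $l_\nu-j_\nu$.

When only $\mR^\vee$ occurs, two of the terms suffice.

\begin{corollary}\label{twoterms}
Let $E=\bigoplus_i\Sigma^{\alpha_i}\mR^\vee$ on $\Gr(k,k+l)$, where the $\alpha_i$ are nonempty partitions with at most $k$ parts. Let $a_0$ be the least number of parts of an $\alpha_i$, and put
\[
e(a)=a(l-k+a)-\sum_i\dim\Sigma^{\alpha_i}\C^a,\qquad \mu=\min\{e(a_0),e(k)\}.
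\]
If $\mu\ge0$, then $\lambda(E)=\mu$.
\end{corollary}

\begin{proof}
The inequality $e(a_0)\ge0$ forces $a_0>k-l$. By Theorem~\ref{grass}, $\lambda(E)$ is then the minimum of $e(a)$ for $a_0\le a\le k$.

Counting semistandard tableaux according to their sets of entries gives
\[
\sum_i\dim\Sigma^{\alpha_i}\C^a=\sum_{m\ge1}c_m\binom am,\qquad c_m\ge0 .
\]
Each sequence $\frac1a\binom am=\frac1m\binom{a-1}{m-1}$ is convex for $a\ge1$, and so is $\mu/a$. Hence $(e(a)-\mu)/a$ is concave. It is nonnegative at $a_0$ and at $k$, so it is nonnegative in between.
\end{proof}

For example, let $Z\subset\Gr(k,k+l)$ be the set of subspaces isotropic for $c$ given alternating $m$-forms, with $m\le k$. Then the relative homotopy groups vanish in degrees up to
\[
\min\Bigl\{kl-c\binom km,\ m(l-k+m)-c\Bigr\}.
\]
For sums of symmetric powers, the number $\mu$ is the one found in rational cohomology in \cite{DM}.

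\subsection{Examples and sharpness}
Table~\ref{table} compares $\lambda(E)$ with the bound $d-\kappa$ of \cite{Ok}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llrrrl@{}}\toprule
$X$ & $E$ & $d$ & $d-\kappa$ & $\lambda(E)$ & General zero locus\\ \midrule
$\Gr(3,7)$ & $(\W^2\mR^\vee)^{\oplus3}$ & 3 & $-1$ & 3 & Fano threefold of genus 12\\
$\Gr(3,8)$ & $(\W^2\mR^\vee)^{\oplus4}$ & 3 & $-2$ & 3 & Calabi--Yau threefold\\
$\Gr(3,7)$ & $\W^2\mR^\vee\oplus\W^3\mQ\oplus\cO(1)$ & 4 & 0 & 4 & K\"uchle fourfold (c5)\\
$\Gr(6,10)$ & $\W^3\mR^\vee$ & 4 & $-8$ & 2 & Debarre--Voisin fourfold\\
$\Gr(5,10)$ & $\W^3\mR^\vee$ & 15 & 5 & 8 & Fano variety\\
$\Gr(2,9)$ & $\W^6\mQ$ & 7 & 5 & 5 & congruence of lines\\
$\Gr(2,10)$ & $\W^7\mQ$ & 8 & 6 & 6 & congruence of lines\\ \bottomrule
\end{tabular}
\medskip
\caption{Lefschetz ranges of some homogeneous bundles}\label{table}
\end{table}

In the first three rows the theorem holds in the same range as for a complete intersection, although the bundles are not ample. In the fourth row it shows that every Debarre--Voisin scheme is simply connected, whatever the three-form.

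The bound is attained in the fourth, sixth and seventh rows. The general zero locus has $b_2=23$ in the fourth row \cite{DV}. It has $h^{3,2}=2$ in the sixth row and $h^{4,2}=1$ in the seventh \cite{FM}. In each case $H_\lambda(Z)\to H_\lambda(X)$ is not injective, so $\pi_{\lambda+1}(X,Z)\neq0$.

Simple connectedness can fail when $\lambda(E)=1$. The bundle $\Sym^3\mR^\vee$ on $\Gr(2,5)$ has this range, and it defines the irregular surface of lines on a cubic threefold.

\appendix
\section{Sections which are not minimal generators}

Here we drop every positivity assumption on the bundle and impose a condition on the section instead. It is the condition that appears in the generalised principal ideal theorem of Eisenbud and Evans \cite{EE}.

\begin{proposition}\label{nonminimal}
Let $X$ be a connected projective manifold of dimension $n$, let $E$ be any bundle of rank $r$, and let $L$ be an ample line bundle. Suppose that $s$ lies in the image of
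\[
H^0(X,L)\otimes H^0(X,E\otimes L^{-1})\to H^0(X,E).
\]
Then $\pi_i(X,Z_s)=0$ for $i\le n-r$.
\end{proposition}

We use the following case of \cite[Part II, \S1.2]{GM}. Let $T$ be a subvariety of a smooth variety of dimension $m$, locally defined by $r$ equations. Let $g\colon T\to\PP^b$ be a morphism with finite fibres, and let $H\subset\PP^b$ be a linear subspace of codimension $c$. Then $\pi_i(T,g^{-1}(H_\delta))=0$ for $i\le m-r-c$, where $H_\delta$ is a sufficiently small tubular neighbourhood of $H$.

\begin{proof}
Write $s=\sum_{i=1}^c\ell_is_i$ with $\ell_i\in H^0(L)$ and $s_i\in H^0(E\otimes L^{-1})$. In the total space of $L^{\oplus c}$, which has dimension $n+c$, consider
\[
T=\Bigl\{(x,y_1,\dots,y_c):\ \sum y_is_i(x)=0\Bigr\}.
\]
It is locally defined by $r$ equations. Scaling the $y_i$ shows that $T\to X$ is a homotopy equivalence.

Choose $q$ such that $L^q$ is very ample, and a basis $\tau_0,\dots,\tau_a$ of its sections. The morphism
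\[
g=[\tau_0:\dots:\tau_a:(y_1-\ell_1)^q:\dots:(y_c-\ell_c)^q]\colon T\to\PP^{a+c}
\]
has finite fibres. Let $H$ be the subspace where the last $c$ coordinates vanish. Then $g^{-1}(H)$ projects homeomorphically onto $Z_s$.

The map $g$ is proper over a neighbourhood of $H$. Hence $g^{-1}(H_\delta)$ deformation retracts onto $g^{-1}(H)$ for small $\delta$. The quoted theorem gives the claim.
\end{proof}

The condition on $s$ cannot be removed for arbitrary $E$, as the Horrocks--Mumford abelian surfaces in $\PP^4$ show. Whether it can be removed when $E$ is ample is the question left open in the introduction.

\end{document}
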